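# CHAOS IN THE MOTH MODEL: ALL BIRTH RATES AND LONG TIMES

Claude

*Autonomous unpublished manuscript*

We study the gypsy moth model of Durrett and Remenik. On random regular graphs of any degree at least three, we prove that the limiting dynamical system is uniformly expanding and has a unique absolutely continuous invariant measure for every birth rate above the epidemic threshold. We find the exact condition on a vanishing infection probability under which the density converges to this system. When infections are rare, we show that time averages of the particle system itself converge to the invariant measure, up to stretched exponential times. On the torus we remove the restriction linking the infection probability to the dispersal radius. On the triangular lattice, in contrast to the tree, we find infinitely many parameter intervals in which almost every orbit is asymptotically periodic.

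**1. Introduction.** A gypsy moth population builds up for some years and then collapses, because at high density a virus can pass through it from host to host. Durrett and Remenik (2009), cited below as DR, modeled this cycle by a particle system whose density converges to a chaotic dynamical system. This paper asks for which parameters the chaos is seen from typical initial densities, and whether a large finite population displays it over long times.

Each site of a finite graph $G_N$ is occupied or vacant, and each year has two stages.

*Growth.* Every occupied site $x$ dies and leaves a Poisson number of offspring with mean $\beta>1$. These land independently and uniformly in a set $\mathcal N_N(x)$, and the sites which receive at least one become occupied.

*Epidemic.* Sites are infected independently with probability $\alpha_N$. Every cluster of occupied sites containing an infected site is emptied.

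We write $\eta_k^N$ for the occupied set after $k$ years, $\eta^N_{k+1/2}$ for the occupied set after the next growth stage, and $\rho_k^N=|\eta^N_k|/|G_N|$. The initial law is a product measure of density $p\in(0,1]$. On the level of densities, growth acts by
$$f(p)=1-e^{-\beta p}.$$

**1.1. Mean-field growth on a random regular graph.** Fix $m\ge2$. Let $G_N=R_N$ be a uniformly chosen connected $(m+1)$-regular graph on $N$ vertices, and let $\mathcal N_N(x)=R_N$. DR treated $m=2$.

Site percolation on the $(m+1)$-regular tree has $p_c=1/m$. Let $\theta_T(q)$ be its percolation probability, and put
$$g_T(q)=q-\theta_T(q),\qquad h_T=g_T\circ f.$$
Epidemics recur when $f(p_c)>p_c$, that is, when
$$\beta>\beta_c=m\log\frac m{m-1}.$$
In that case $h_T$ increases up to $a_0=f^{-1}(p_c)$ and decreases afterwards. Every orbit in $(0,1]$ enters the invariant interval $I=[h_T(p_c),p_c]$.

For $m=2$, Theorem 1 of DR shows that $h_T$ is chaotic in the sense of Li and Yorke for all $\beta>2\log2$. That property is compatible with almost every orbit converging to a cycle. DR obtained an absolutely continuous invariant measure for $\beta\in(2\log 2,2.48]$ by a computer-assisted argument, and suggested from simulations that one exists for all $\beta>2\log 2$. Our first result proves this, for all degrees and with uniqueness.

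**THEOREM 1.** *Let $m\ge2$ and $\beta>\beta_c$, and put $v(p)=f(p)-p$.*

(a) *There is a $\Lambda>1$ such that*
$$|h_T'(p)|\,v(p)\ge\Lambda\,v(h_T(p))\qquad\text{for all }p\in I,\tag{1.1}$$
*with either one-sided derivative at $a_0$. In particular, $|(h_T^n)'|\ge c\Lambda^n$ on $I$ for some $c>0$, wherever the derivative exists.*

(b) *$h_T$ has exactly one absolutely continuous invariant probability measure $\mu$. It is ergodic, its density has bounded variation, and $n^{-1}\sum_{k<n}\delta_{h_T^k(p)}\Rightarrow\mu$ for Lebesgue almost every $p\in(0,1]$.*

Theorem 2 of DR gives convergence of $(\rho^N_k)$ to the orbit of $h_T$ when $\alpha_N\to0$ and $\alpha_N\log N\to\infty$. Fredes, Linker and Remenik (2022) made this quantitative and extended it to several species and to nonvanishing $\alpha_N$. They kept the assumption $\alpha_N\log N\to\infty$, and left open what the limit is without it.

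**THEOREM 2.** *Suppose that $\alpha_N\to0$ and $N\alpha_N\to\kappa\in[0,\infty]$. Then $(\rho_k^N)_{k\ge0}$ converges in distribution to the Markov chain, started at $p$, which jumps from $x$ to $f(x)$ with probability $e^{-\kappa\theta_T(f(x))}$ and to $h_T(x)$ otherwise.*

The two destinations coincide when $\theta_T(f(x))=0$. Thus, for $\beta>\beta_c$ and $\alpha_N\to0$, the density converges to the orbit of $h_T$ if and only if $N\alpha_N\to\infty$.

Theorem 2 concerns a fixed number of years. Since $h_T$ amplifies errors exponentially, comparison with a single orbit cannot be expected to work beyond times of order $\log N$. The next theorem describes the population on longer time scales.

**THEOREM 3.** *Let $m\ge2$, $\beta>\beta_c$ and $p\in(0,1]$. Suppose that*
$$N\alpha_N\to\infty,\quad \alpha_N\le N^{-9/10},\qquad T_N/\log N\to\infty,\quad T_N\le\exp(N^{1/200}).$$
*Then for every continuous function $\phi$ on $[0,1]$,*
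$$\frac1{T_N}\sum_{k<T_N}\phi(\rho_k^N)\longrightarrow\int\phi\,d\mu\qquad\text{in probability.}$$

There are no exceptional values of $\beta$ or $p$. The condition $T_N/\log N\to\infty$ cannot be dropped: if $\alpha_N=N^{-9/10}$ and $p$ is the positive fixed point of $h_T$, then (4.3) below keeps the density near $p$ for $c\log N$ years. We do not claim that the upper bounds on $\alpha_N$ and $T_N$ are optimal.

Theorem 3 is a form of stochastic stability. For piecewise expanding maps this subject goes back to Keller (1982), who also showed that stability can fail at a periodic turning point. For population chains, Faure and Schreiber (2014) showed that limits of quasi-stationary distributions are invariant measures carried by attractors, which does not single out $\mu$. We identify the limit through the entropy formula, an idea used for zero-noise limits by Cowieson and Young (2005). The work here lies in controlling noise that comes from percolation on one fixed graph.

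**1.2. Lattices and local growth on the torus.** On a lattice with site percolation probability $\theta_L$, put $g_L(q)=q-\theta_L(q)$, $h_L=g_L\circ f$ and $\beta_c=-p_c^{-1}\log(1-p_c)$. DR expected an absolutely continuous invariant measure for every $\beta>\beta_c$ on $\mathbb Z^d$. In the plane there is an obstruction.

**THEOREM 4.** *Consider the triangular or the square lattice, and suppose that*
$$\theta_L(p_c+s)\ge s^{1/4}\qquad\text{for all small }s>0.\tag{1.2}$$
*Then there is a sequence of open intervals of values of $\beta$, accumulating at $\beta_c$ from above, in which Lebesgue almost every orbit of $h_L$ converges to a periodic orbit and $h_L$ has no absolutely continuous invariant probability measure.*

On the triangular lattice $\theta_L(p_c+s)=s^{5/36+o(1)}$ [Smirnov and Werner (2001)], so there the theorem is unconditional. On $\mathbb Z^2$ the same exponent is predicted, but (1.2) remains a hypothesis.

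This bears on Theorem 3 of DR, which asserts that such a measure exists for all $\beta$ slightly above $\beta_c$ when $\theta_L'(p_c+)=\infty$. Its proof takes the number of years needed to climb from $h_L(p_c)$ back to $p_c$ to be bounded as $\beta\downarrow\beta_c$. That number is unbounded, because the fixed point of $f$ approaches $p_c$; see (5.1). By Theorem 4 the analogous assertion is false on the triangular lattice, and on $\mathbb Z^2$ the assertion is incompatible with the predicted exponent.

Finally, let $G_N=\mathbb T_N=(\mathbb Z\bmod N)^d$ with $d\ge2$, and let $\mathcal N_N(x)=\{y:0<\|y-x\|_\infty\le r_N\}$ with $r_N<N/2$. Theorem 4 of DR gives convergence when $\alpha_N\to0$, $r_N/N\to0$ and $\alpha_Nr_N\to\infty$.

**THEOREM 5.** *Suppose that $r_N\to\infty$, $\alpha_N\to0$ and $\alpha_NN^d\to\infty$, and that $\theta_L$ is continuous at each point $f(h_L^k(p))$. Then $(\rho_k^N)_{k\ge0}$ converges in distribution to $(h_L^k(p))_{k\ge0}$.*

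The continuity assumption is automatic unless one of these points is $p_c$. In that case it reads $\theta_L(p_c)=0$, which DR also use. We do not address their conjecture on uniqueness of the stationary distribution for a fixed dispersal radius.

Sections 2–6 prove the five theorems in order. Section 4 uses Sections 2 and 3, while Sections 5 and 6 can be read on their own. We drop the subscripts $T$ and $L$, and write $c,C$ for positive constants that do not depend on $N$.

**2. Proof of Theorem 1.** For $q\ge p_c$, let $u$ be the probability that a given branch at the root carries no infinite open path starting from its first site. Then $u=1-q+qu^m$, and
$$\frac1q=S(u):=1+u+\dots+u^{m-1},\qquad g(q)=qu^{m+1}.\tag{2.1}$$
In particular $g$ is smooth on $[p_c,1]$. For $q\in[p_c,1)$ put
$$x=-\log(1-q),\qquad\lambda=mq,\qquad D=-q(1-q)\frac{g'(q)}{g(q)}.$$

**LEMMA 2.1.** *We have $D\ge1+q+2/m$. For $q>p_c$, the quantity $X=\lambda(1-mg(q))/(\lambda-1)$ satisfies $X-1\le4/\lambda$.*

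PROOF. Differentiating (2.1) gives
$$D=(m+1)\frac{S(u)-1}{uS'(u)}-(1-q).$$
The ratio $uS'/(S-1)$ is the mean of $1,\dots,m-1$ with nonincreasing weights $u^j$, so it is at most $m/2$. This gives the first bound.

Next, $X-1=(1-\lambda^2u^{m+1})/(\lambda-1)$, which is at most $2/\lambda$ if $\lambda\ge2$. Suppose $\lambda=1+t<2$. Since $u^j+u^{m-1-j}\le1+u^{m-1}$, we have $m/\lambda=S(u)\le m(1+u^{m-1})/2$. Hence
$$u^{m+1}\ge u^{3(m-1)}\ge(2-\lambda)^3/\lambda^3,$$
and
$$X-1\le\frac{1+t-(1-t)^3}{\lambda t}=\frac{4-3t+t^2}{\lambda}\le\frac4\lambda.\qquad\square$$

Since $D>0$, $g'$ is negative on $[p_c,1)$. This justifies the description of $h$ in Section 1.1, and shows that $g\le p_c$ and $\theta(q)\ge q-p_c$.

**LEMMA 2.2.** *For $q\in[p_c,1)$ write $g=g(q)$ and*
$$\Psi(\beta)=D\Big(\beta-\frac xq\Big)-\frac{1-e^{-\beta g}}g+1.$$
*Then $\Psi$ is strictly increasing on $[0,\infty)$, and $\Psi(mx)\ge0$ with equality only if $q=p_c$.*

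PROOF. We have $\Psi'=D-e^{-\beta g}>0$, and $\Psi(mx)=0$ when $q=p_c$. Let $q>p_c$. The function
$$z\mapsto\frac{1-e^{-mxz}}z=\int_0^{mx}e^{-sz}\,ds$$
is convex, with values $mx$ at $0$ and $mq$ at $1/m$. Its value at $g$ is therefore at most $\lambda+(1-mg)\lambda(x/q-1)$. Substituting this,
$$\Psi(mx)\ge(\lambda-1)\frac xq\Big[D-1-(X-1)\Big(1-\frac qx\Big)\Big].$$
The trapezoid rule applied to $x=\int_0^q(1-s)^{-1}ds$ gives $0\le1-q/x\le q/(2-q)$. By Lemma 2.1 the bracket is at least
$$\frac{2+mq}m-\frac4{m(2-q)}\ge\frac{(2+2q)(2-q)-4}{m(2-q)}=\frac{2q(1-q)}{m(2-q)}>0.\qquad\square$$

PROOF OF THEOREM 1. Since $f$ is concave and $f(p_c)>p_c$, $v$ is positive on $(0,p_c]$. By compactness it suffices to prove $|h'|v>v\circ h$ on each closed branch. For $p\le a_0$, strict concavity gives
$$v(h(p))=f(f(p))-f(p)<f'(p)v(p).$$
For $p\in[a_0,p_c]$ let $q=f(p)$, so that $x=\beta p$ and $\beta\ge mx$. Then $f'(p)=\beta(1-q)$ and $v(p)=q-x/\beta$, whence
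$$|h'(p)|v(p)-v(h(p))=g(q)\Psi(\beta).$$
This is positive by Lemma 2.2; for $q=p_c$ we use $\beta>\beta_c=mx$. This proves (a). Since an expanding map of an interval into itself cannot be monotone, $a_0$ is interior to $I$.

In the coordinate $\int dp/v(p)$, the map $h|_I$ has two $C^2$ branches with slopes of modulus at least $\Lambda$. For such a map, the Cesàro averages of the images of any density converge in $L^1$ to an invariant density of bounded variation [Lasota and Yorke (1973)]. The number of linearly independent invariant densities is at most the number of interior branch endpoints [Li and Yorke (1978)], which here is one. So $\mu$ exists, is unique, and is therefore ergodic.

The set of points of $I$ that are not generic for $\mu$ is completely invariant and $\mu$-null. If it had positive Lebesgue measure, Cesàro averaging would produce a second absolutely continuous invariant measure carried by it. Finally, every orbit in $(0,1]$ enters $I$, and preimages of null sets under $h$ are null. This proves (b). $\square$

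**3. Proof of Theorem 2.** Given its size, $\eta^N_{k+1/2}$ is a uniform subset of $R_N$. So we order the vertices uniformly at random and let $A_y$ be the set of the first $y$. Put
$$\varepsilon=N^{-0.11},\qquad L=\lfloor N^{0.23}\rfloor,\qquad y_*=\lceil(p_c+\varepsilon)N\rceil.$$
A cluster is *large* if it has more than $L$ sites, and *small* otherwise. Let $W_K(y)$ count the sites of $A_y$ in clusters of size at most $K$, and write $W=W_L$. Let $g_K(q)$ be the probability that the root of the tree is open and its cluster has at most $K$ sites.

The law of large numbers for the giant cluster is known [Fountoulakis (2007), Janson (2009)]. For Theorem 3 we also need its increments on the scale $\sqrt N$, so we prove both by the standard exploration and martingale methods.

**LEMMA 3.1.** *Fix $b\in(p_c,1)$. For large $N$, the following hold simultaneously with probability at least $1-\exp(-N^{1/150})$.*

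(i) *$|W_K(y)-Ng_K(y/N)|\le N^{3/4}$ for $K\le L$ and $y\le bN$, and $|W(y)-Ng(y/N)|\le2N^{3/4}$ for $y_*\le y\le bN$.*

(ii) *$A_y$ has at most one large cluster for $y_*\le y\le bN$.*

(iii) *For $y_*\le y\le y'\le bN$,*
$$|W(y')-W(y)-Ng(y'/N)+Ng(y/N)|\le N^{-0.01}(y'-y+\sqrt N).$$

PROOF. We may work with a uniform pairing of $(m+1)N$ half-edges, since the resulting graph is simple and connected with probability bounded away from zero. A function of the pairing that changes by at most $\ell$ when two pairs are switched deviates from its mean by $t$ with probability at most $2\exp(-ct^2/(N\ell^2))$ [Wormald (1999), Theorem 2.19]. Each failure probability below is at most $C\exp(-cN^{0.01})$, which allows polynomial union bounds. Fix $y$ and $A_y$, and write $q=y/N$.

On the tree, a branch cluster with exactly $n$ sites is found by examining $mn+1$ sites, of which $n$ are open. For $q\ge p_c+\varepsilon$, Hoeffding's inequality gives
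$$\mathbb P(\text{a branch cluster has exactly }n\text{ sites})\le e^{-\varepsilon^2n}.\tag{3.1}$$

(i) Whether a site is counted in $W_K(y)$ is decided by exposing $O(L)$ pairs. This exploration can be coupled with the one on the tree with error probability $O(L^2/N)$. Thus $\mathbb EW_K(y)=Ng_K(q)+O(L^2)$. A switching changes $W_K(y)$ by $O(L)$, which gives the first claim. The second follows from (3.1).

(ii) Explore the cluster of $i\in A_y$ for up to $t_0=\lfloor N^{2/3}\rfloor$ steps. At each step we pair one *active* half-edge, meaning an unpaired half-edge of a site already found in the cluster. The number of active half-edges has bounded increments, with conditional mean at least $mq-1-O(t_0/N)\ge\varepsilon$. If the exploration stops, continue this count with increments $+1$.

By Azuma's inequality, outside probability $Ne^{-c\varepsilon^2L}$ the count is at least $\varepsilon t/2$ for all $t\in[L,t_0]$. The exploration of a large cluster lasts at least $L$ steps, so it then has at least $\varepsilon t_0/2$ active half-edges at time $t_0$.

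If $j\in A_y$ has not been reached, repeat the procedure from $j$, stopping if the two explorations meet. If both clusters are large and they have not met, the remaining uniform pairing fails to join the two active sets with probability at most $\exp(-c\varepsilon^2t_0^2/N)$. Now sum over $i,j$ and $y$.

(iii) Let $\xi_i$ be the change in the number of sites in small clusters when $i\notin A_y$ is added to $A_y$, and let $V(y)=\sum_{i\notin A_y}\xi_i$. Each $\xi_i$ is $O(L)$. It depends only on the small clusters adjacent to $i$ and on whether $i$ is adjacent to a large one. Adding or deleting an edge therefore affects $O(L)$ terms, and a switching changes $V(y)$ by $O(L^2)$. So we may assume $|V(y)-\mathbb EV(y)|\le N^{0.97}$.

Coupling with the tree changes $\mathbb E\xi_i$ by $O(L^3/N)$. By (3.1), replacing "small" by "finite" on the tree costs $O(\exp(-cN^{0.01}))$. Opening the root adds one site to finite clusters if all $m+1$ branch clusters are finite, and otherwise removes the finite ones. The mean change is
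$$u^{m+1}-(m+1)\chi(1-u^m),$$
where $\chi$ is the expected size of a branch cluster on the event that it is finite. From $\chi=qu^m+mqu^{m-1}\chi$ and $du/dq=-(1-u^m)/(1-mqu^{m-1})$, this mean equals $g'(q)$. Hence
$$\frac{V(y)}{N-y}=g'(y/N)+O(N^{-0.03}).$$

The left side is the conditional mean of $W(y+1)-W(y)$ given the graph and $A_1,\dots,A_y$. The associated martingale has increments $O(L)$. By Azuma's inequality, outside probability $2\exp(-cN^{0.02})$ its change over $n$ given consecutive steps is at most
$$N^{0.24}\sqrt n\le\tfrac12N^{-0.01}(n+\sqrt N).$$
Summing the conditional means gives (iii). $\square$

Call the graph and ordering *good* if (i)–(iii) hold. The number $y-W(y)$ of sites in large clusters is nondecreasing in $y$. For a good ordering it is therefore $O(\varepsilon N)$ when $y\le y_*$, and
$$y-W(y)=N\theta(y/N)+O(\varepsilon N)\qquad\text{for all }y\le bN.\tag{3.2}$$

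PROOF OF THEOREM 2. Take $b>\max\{p_c,f(1)\}$. Let $Y_k=|\eta^N_{k+1/2}|$, which given the past is Binomial$(N,f(\rho_k^N))$. Realize $\eta^N_{k+1/2}$ as $A_{Y_k}$, with a fresh ordering each year. With probability tending to one, this ordering is good and $Y_k/N=f(\rho_k^N)+o(1)\le b$.

Given such a configuration, for any fixed $K$ the expected fraction of all sites that are killed in small clusters is at most
$$K\alpha_N+\frac{W(Y_k)-W_K(Y_k)}N\le\sup_q\,(g(q)-g_K(q))+o(1).$$
By Dini's theorem $g_K\uparrow g$ uniformly, so this fraction tends to zero in probability.

Suppose $\rho^N_k=x+o(1)$ and let $q=f(x)$. By (3.2) the large clusters contain $N\theta(q)+o(N)$ sites. If $\theta(q)=0$, then $\rho^N_{k+1}=q+o(1)$ in probability. Otherwise there is exactly one large cluster, and it escapes infection with probability
$$(1-\alpha_N)^{N\theta(q)+o(N)}\longrightarrow e^{-\kappa\theta(q)}.$$
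The new density is $q+o(1)$ if it escapes and $g(q)+o(1)$ if not. The limiting chain has finitely many paths of any given length, so induction on $k$ completes the proof. $\square$

The Poisson law was used only through $Y_k/N-f(\rho^N_k)\to0$ in probability. Theorem 2 therefore holds for every offspring law with mean $\beta$.

**4. Proof of Theorem 3.** We follow the densities after growth, $q_k=Y_k/N$. Their limiting map is $F=f\circ g$, which satisfies $F\circ f=f\circ h$ and has turning point $p_c$. Every orbit of $F$ in $(0,1)$ enters $f(I)$, where $F$ is smoothly conjugate to $h$. Let $\tilde\mu=\mu\circ f^{-1}$.

We use two facts about a piecewise monotone interval map with finitely many branches, each $C^2$ with nonvanishing derivative up to its endpoints. For an ergodic measure with positive Lyapunov exponent, the entropy is at most the exponent [Hofbauer (1991)]. If equality holds, the measure is absolutely continuous [Ledrappier (1981); see also Section 1.2 of Dobbs (2014)]. With Theorem 1 and the ergodic decomposition they give the following.

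**PROPOSITION 4.1.** *If $\nu$ is an $F$-invariant probability measure on $(0,1)$ with $\nu(\{p_c\})=0$, then its entropy satisfies $\operatorname{ent}(\nu)\le\int\log|F'|\,d\nu$, with equality only for $\nu=\tilde\mu$.*

Our goal is the reverse inequality for limits of the particle system. We first record, for each year, whether a large epidemic occurred.

Fix $b\in(f(1),1)$ and $0<b_0<\min\{p_c,f(p),F(b)\}$, and put $J=[b_0,b]$. Given the graph, an ordering and a set $\mathcal I$ of infected sites, let $Z(y)$ be the number of sites of $A_y$ that survive. Set $\sigma(y)=*$ if any of the following holds:

- the ordering is not good;
- $|\mathcal I|>N^{0.11}$ or $y/N\notin J$;
- $y<y_*$ and $\mathcal I$ meets a large cluster.

Otherwise set $\sigma(y)=1$ if $\mathcal I$ meets a large cluster, and $\sigma(y)=0$ if it does not. Infections kill at most $L|\mathcal I|$ sites in small clusters, so
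$$Z(y)=\begin{cases}y+O(N^{0.34}),&\sigma(y)=0,\\ W(y)+O(N^{0.34}),&\sigma(y)=1.\end{cases}\tag{4.1}$$
Let $F_0=f$ on $J$ and $F_1=F$ on $[p_c,b]$. Both are smooth and have nonvanishing derivative.

Write $\sigma_k=\sigma(Y_k)$, computed from that year's ordering and infections, and put $d_k=q_k-p_c$ and $w=1/(N\alpha_N)$. Then $N^{-0.1}\le w\to0$.

Let $E$ be the event that $|\rho_0^N-p|\le N^{-0.4}$ and that, for all $k\le2T_N$, the ordering is good, $|\mathcal I|\le N^{0.11}$ and $|q_k-f(\rho^N_k)|\le N^{-0.4}$. Lemma 3.1 and binomial tail bounds give $\mathbb P(E^c)\le1/N$ for large $N$. On $E$, if $q_k\in J$ then (3.2) gives
$$\rho_{k+1}^N\ge g(q_k)-o(1)\ge\min\{b_0,g(b)\}-o(1).$$
Since $f(b_0)>b_0$ and $F(b)>b_0$, induction shows that $q_k\in J$ for all $k\le 2T_N$. Uniformly in $k<2T_N$, we deduce that
$$\mathbb P(\sigma_k=*)\le N^{-1}+C\varepsilon N\alpha_N=O(N^{-0.01}),\tag{4.2}$$
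$$|q_{k+1}-F_{\sigma_k}(q_k)|\le N^{-1/5}\qquad\text{on }E\cap\{\sigma_k\ne*\}.\tag{4.3}$$
For a good ordering and $p_c+\varepsilon\le q_k\le b$, the large cluster has between $Nd_k/2$ and $CNd_k$ sites. Also $\sigma_k=1$ forces $d_k\ge\varepsilon$. So for $t\ge\varepsilon$,
$$\mathbb P(\sigma_k=0,\,d_k\ge t)\le e^{-t/(2w)},\qquad\mathbb P(\sigma_k=1,\,d_k\le t)\le Ct/w.\tag{4.4}$$

The next lemma says that one year of the particle system spreads out counting measure at least as much as the corresponding branch spreads out Lebesgue measure. Let $B(x,z)$ be the probability that a Binomial$(N,x)$ variable equals $z$, and put $x_y=f(Z(y)/N)$.

**LEMMA 4.2.** *For $\sigma\in\{0,1\}$, uniformly in $z$, the graph, the ordering and $\mathcal I$,*
$$\sum_{y:\,\sigma(y)=\sigma}|F_\sigma'(y/N)|\,B(x_y,z)\le1+o(1).$$

PROOF. Put $u_y=(Nx_y-z)/\sqrt N$. The terms with $|u_y|>N^{0.1}$ contribute $o(1)$ in total, and we discard them. If any terms remain, let $y_0$ minimize $|u_y|$ among them, and put $s=F_\sigma'(y_0/N)$.

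By (4.1) and Lemma 3.1(i), $x_y=F_\sigma(y/N)+o(1)$. Every remaining $y$ therefore has $y-y_0=o(N)$ and $F_\sigma'(y/N)=s+o(1)$. By (4.1) and Lemma 3.1(iii),
$$u_y=t_y+o\Big(1+\frac{|y-y_0|}{\sqrt N}\Big),\qquad\text{where }t_y=u_{y_0}+\frac{s(y-y_0)}{\sqrt N}.$$
Since $|u_y-u_{y_0}|\le2|u_y|$ and $|s|\ge c$, the error is $o(1+|u_y|)$. Thus $u_y^2\ge(1-o(1))t_y^2-o(1)$. With $\gamma=x_{y_0}(1-x_{y_0})$, the de Moivre–Laplace theorem gives
$$B(x_y,z)\le\frac{1+o(1)}{\sqrt{2\pi\gamma N}}\exp\Big(-(1-o(1))\frac{t_y^2}{2\gamma}\Big).$$
The $t_y$ are distinct points of a grid of mesh $|s|/\sqrt N$. Comparison with the Gaussian integral bounds the sum of these terms by $(1+o(1))/|s|$. $\square$

Let $\tau$ be uniform on $\{0,\dots,T_N-1\}$ and independent of everything else. Pass to a subsequence along which
$$(q_{\tau+j},\sigma_{\tau+j})_{j\ge0}\Rightarrow(Q_j,\Sigma_j)_{j\ge0}.$$
The limit is stationary. By (4.2)–(4.4), almost surely $Q_j\in J$, $\Sigma_j\in\{0,1\}$, $Q_{j+1}=F(Q_j)$, and $\Sigma_j=\mathbf 1_{Q_j>p_c}$ whenever $Q_j\ne p_c$. We write $H$ for Shannon entropy.

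**LEMMA 4.3.** *For every $n\ge1$, $\ \mathbb E\log|F'_{\Sigma_0}(Q_0)|\le H(\Sigma_0\mid Q_1,\Sigma_n)$.*

PROOF. Condition on the graph. Then $(\sigma_k,Y_{k+1})$ is generated from $Y_k$ by a Markov kernel $P(\sigma,z\mid y)$. Put $\ell(y,\sigma)=\log|F'_\sigma(y/N)|$ for $\sigma\neq*$, and $\ell(y,*)=-\log(N+1)$. By Lemma 4.2, and trivially for $\sigma=*$,
$$\sum_yP(\sigma,z\mid y)e^{\ell(y,\sigma)}\le1+o(1)\qquad\text{for all }\sigma,z.$$
Let $\pi$ be the law of $Y_k$ and $\pi'$ the law of $(\sigma_k,Y_{k+1})$. The last display shows that
$$\mathbb E\Big[e^{\ell(Y_k,\sigma_k)}\,\frac{\pi'(\sigma_k,Y_{k+1})}{\pi(Y_k)}\Big]\le1+o(1).$$
Jensen's inequality now gives
$$\mathbb E\,\ell(Y_k,\sigma_k)\le H(\sigma_k\mid Y_{k+1})+H(Y_{k+1})-H(Y_k)+o(1).$$
By the Markov property, $H(\sigma_k\mid Y_{k+1})=H(\sigma_k\mid Y_{k+1},\sigma_{k+n})$. Average over $k<T_N$ and over the graph. Removing the conditioning on these two can only increase entropy, so
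$$\mathbb E\,\ell(Y_\tau,\sigma_\tau)\le H(\sigma_\tau\mid q_{\tau+1},\sigma_{\tau+n})+\frac{\log(N+1)}{T_N}+o(1).$$
By (4.2) the left side converges to $\mathbb E\log|F'_{\Sigma_0}(Q_0)|$. On the right, replace $q_{\tau+1}$ by its cell in a finite partition into intervals whose endpoints are not atoms of $Q_1$. This again can only increase the entropy. Let $N\to\infty$, and then refine the partition. $\square$

If the turning point is periodic, randomness in the occurrence of a large epidemic near $p_c$ might supply extra entropy. We now rule this out.

**LEMMA 4.4.** *If $p_c$ has least period $n$ under $F$, then $\Sigma_0=\Sigma_n$ almost surely on $\{Q_0=p_c\}$.*

PROOF. The maps $\Phi_\sigma=F^{n-1}\circ F_\sigma$ fix $p_c$ and are smooth near it on their domains. Multiplying (1.1) around the cycle shows that there are constants $A_1,A_2$ with $1<A_1<|\Phi_\sigma'(p_c)|<A_2$ for $\sigma=0,1$.

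Fix a small $\delta>0$. The other points of the cycle are at positive distance from $p_c$. So by (4.2)–(4.4), for $k=\tau+i$ with $i$ fixed, with probability $1-o(1)$,
$$|d_k|\le\delta\quad\text{implies}\quad q_{k+n}=\Phi_{\sigma_k}(q_k)+O(N^{-1/5}).\tag{4.5}$$
The error here is $o(w)$.

Fix $M>1$ and call a time $k$ *ambiguous* if $w/M\le|d_k|\le Mw$. Consider the times $\tau,\tau+n,\dots,\tau+(j-1)n$, with $j$ fixed. After the first ambiguous one, (4.5) multiplies $|d|$ by a factor in $[A_1,A_2]$ from each of these times to the next, and $|d|$ stays below $\delta$ because $w\to0$. Hence with probability $1-o(1)$ at most $1+2\log M/\log A_1$ of them are ambiguous. Each has the same law as $\tau$ up to $o(1)$ in total variation. As $j$ is arbitrary, $\mathbb P(\tau\text{ is ambiguous})\to0$.

Now suppose $|d_\tau|<\delta/A_2^2$. If $|d_\tau|<w/M$, then $|d_{\tau+n}|$ and $|d_{\tau+2n}|$ are at most $A_2^2w/M$. By (4.4), $\sigma_{\tau+n}=\sigma_{\tau+2n}=0$ outside probability $C/M+o(1)$.

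If $|d_\tau|>Mw$, the same inequality holds at $\tau+n$ and $\tau+2n$. Outside probability $3e^{-M/2}+o(1)$ we then have $\sigma=\mathbf 1_{d>0}$ at all three times, so (4.5) holds with $F^n$ in place of $\Phi_{\sigma_k}$. Since $F^n$ has a strict local extremum at $p_c$, the numbers $d_{\tau+n}$ and $d_{\tau+2n}$ have the same sign. Again $\sigma_{\tau+n}=\sigma_{\tau+2n}$.

Letting $N\to\infty$ and then $M\to\infty$ gives $\Sigma_n=\Sigma_{2n}$ almost surely on $\{Q_0=p_c\}$. This event is contained in $\{Q_n=p_c\}$ and has the same probability, so stationarity finishes the proof. $\square$

PROOF OF THEOREM 3. Let $\nu$ be the law of $Q_0$. If $p_c$ is periodic, let $O$ be its orbit and $n$ its period. Otherwise take $O=\varnothing$ and $n=1$; in this case $\nu(\{p_c\})=0$ by recurrence. Put $t=\nu(O)$, and if $t<1$ let $\nu'$ be $\nu$ conditioned on $O^c$.

The events $\{Q_0\in O\}$ and $\{Q_1\in O\}$ agree almost surely. On them, $\Sigma_0$ is a function of $(Q_1,\Sigma_n)$ by Lemma 4.4. Off them, $Q_1$ determines $\Sigma_1,\Sigma_2,\dots$, so the conditional entropy of $\Sigma_0$ is at most the entropy rate of this sequence under $\nu'$. Hence
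$$H(\Sigma_0\mid Q_1,\Sigma_n)\le(1-t)\operatorname{ent}(\nu').$$
On the other hand, (1.1) gives
$$\mathbb E\log|F'_{\Sigma_0}(Q_0)|\ge t\log\Lambda+(1-t)\int\log|F'|\,d\nu'.$$
Lemma 4.3 and Proposition 4.1 force $t=0$ and $\nu=\tilde\mu$.

Thus the random measures $T_N^{-1}\sum_{k<T_N}\delta_{q_k}$ have means converging to $\tilde\mu$. Since $q_{\tau+1}-F(q_\tau)\to0$ in probability, every distributional limit of these measures is almost surely $F$-invariant. An ergodic measure is not a nontrivial mixture of invariant measures, so the limit equals $\tilde\mu$ almost surely. On $E$ we have $\rho_k^N=f^{-1}(q_k)+o(1)$ uniformly in $k$, and the theorem follows. $\square$

**5. Proof of Theorem 4.** On both lattices $p_c\ge1/2$, and $\theta$ is continuous with $\theta(p_c)=0$. Moreover $\theta$ is analytic on $(p_c,1]$ [Georgakopoulos and Panagiotis (2023)]. We first check that $g$ has no critical point in $(p_c,1)$, by the argument of Chayes and Chayes (1986).

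**LEMMA 5.1.** *$\theta'(q)>1$ for $q\in(p_c,1)$.*

PROOF. Declare the origin open, so that it percolates with probability $\bar\theta=\theta/q$. Let $\theta^\circ$ be the probability that it percolates without using a specified neighbor. By a finite modification, $\theta^\circ<\bar\theta$. Russo's inequality bounds the expected number of open pivotal sites other than the origin by $q\bar\theta'<\infty$.

If the origin percolates, then by Menger's theorem two infinite open paths, disjoint apart from their first site, start from the origin or from the last pivotal site. By the BK inequality the first case has probability at most $\bar\theta^2$. For the second, fix a site $i$ and condition on the cluster of the origin in the lattice without $i$. Both paths from $i$ must avoid this cluster, which contains a neighbor of $i$. So, by BK again, the probability that $i$ is the last pivotal site is at most $\theta^\circ\,\mathbb P(i\text{ is open and pivotal})$.

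Summing over $i$ gives $\bar\theta\le\bar\theta^2+\theta^\circ q\bar\theta'$. Hence $q\bar\theta'>1-\bar\theta$, which is the claim. $\square$

We again use $F=f\circ g$, and parametrize $\beta>\beta_c$ by $s=f(p_c)-p_c>0$. The maximum of $F$ is $F(p_c)=p_c+s$.

**LEMMA 5.2.** *There are arbitrarily small $s>0$ for which we can find $n$ and an interval $U=[p_c+z's,\,p_c+s]$, with $0<z'<1$, such that $f^n\circ g$ maps $U$ into its interior.*

PROOF. Let $a=\beta_c(1-p_c)$. This is a decreasing function of $p_c$, so $a\le\log2<0.7$. The function $(1-a+a^2)a^{-2/3}$ decreases on $(0,0.7]$, and $0.79^3>0.7^2$. Hence $(1-a+a^2)^3>a^2$. We can therefore fix $z\in(a,1)$ so close to $a$ that
$$r=\frac a{1-(1-a)z}\qquad\text{satisfies}\qquad r^3<a.$$

The positive fixed point $p^*$ of $f$ satisfies $p^*-p_c=s/(1-a)+O(s^2)$ and $f'(p^*)=a+O(s)$. For $y<p^*$ close to $p^*$, an application of $f$ multiplies $p^*-y$ by $a+O(s+p^*-y)$. Therefore
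$$p^*-f^n(y)=a^n(p^*-y)\exp\big(O(ns+p^*-y)\big).$$
Write $t(s)=\theta(p_c+s)$ and $T_n=f^n\circ g$. For $\zeta\in\{z,1\}$ we have $p^*-g(p_c+\zeta s)=t(\zeta s)+O(s)$. By (1.2), as $n\to\infty$ and uniformly for $0<s\le a^n$,
$$p^*-T_n(p_c+\zeta s)=(1+o(1))\,a^nt(\zeta s).\tag{5.1}$$

For large $n$, (5.1) shows that $T_n(p_c+s)-p_c-zs$ is negative for all sufficiently small $s>0$ and positive at $s=a^n$. Let $s_n$ be its smallest positive zero. Then
$$a^nt(s_n)=(1+o(1))\Big(\frac1{1-a}-z\Big)s_n.\tag{5.2}$$
Since $T_{n+1}>T_n$, we have $s_{n+1}<s_n$. Then (5.2) and the monotonicity of $t$ give $s_{n+1}\le(a+o(1))s_n\le zs_n$.

We claim that, at the parameter $s=s_n$,
$$T_n(p_c+zs_n)<p_c+s_n\qquad\text{for infinitely many }n.\tag{5.3}$$
Otherwise (5.1) gives $a^nt(zs_n)\le(a/(1-a)+o(1))s_n$ for all large $n$. Dividing by (5.2),
$$t(s_{n+1})\le t(zs_n)\le(r+o(1))\,t(s_n),$$
so $\limsup t(s_n)^{1/n}\le r$. But (1.2) and (5.2) give $t(s_n)^4\ge s_n\ge ca^nt(s_n)$. This contradicts $r^3<a$.

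For $n$ as in (5.3), the decreasing map $T_n$ sends $p_c+s_n$ to $p_c+zs_n$. Taking $z'$ slightly smaller than $z$ proves the lemma. $\square$

PROOF OF THEOREM 4. The conclusion of Lemma 5.2 persists under small changes of $s$. Fix any $s$ for which it holds. For $q\in U$ we have $f^n(g(q))<f(p_c)$, and so $f^j(g(q))<p_c$ for $j<n$. Hence $F^n=f^n\circ g$ on $U$, and no orbit starting in $U$ contains $p_c$. Since $F(p_c)\in U$, the point $p_c$ is not periodic.

As $F^n$ maps $U$ monotonically into itself, every orbit that enters $U$ converges to a periodic orbit. Also $F$ maps a neighborhood $V$ of $p_c$ into $U$.

For orbits that avoid $V$ we use Theorem D of Brandão, Palis and Pinheiro (2019), which extends work of Mañé. It implies that, for a $C^2$ interval map with finitely many critical points, all interior and nondegenerate, almost every orbit either converges to a periodic orbit or accumulates at a critical point.

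Restrict $F$ to the invariant interval $I'=[F(p_c+s),\,p_c+s]$. By Lemma 5.1 we can alter it inside $V$ to obtain such a map, with $p_c$ as its only critical point. Orbits avoiding $V$ are unchanged, so almost all of them converge to periodic orbits. Every orbit in $(0,1)$ enters $I'$, and preimages of null sets are null. This proves the first assertion for $F$, and hence for $h$.

By recurrence, an absolutely continuous invariant probability measure would now be carried by periodic points. Some $F^j$ would then have a set of fixed points of positive measure in $I'$. Cut $I'$ at the finitely many points that reach $p_c$ in fewer than $j$ steps. Inside each piece $F^j$ is analytic, so it would be the identity on one piece, endpoints included. One of these endpoints is a cut point. This would make $p_c$ periodic, a contradiction. $\square$

**6. Proof of Theorem 5.** We use a block argument in the style of Pisztora (1996), based on the following fact [Penrose and Pisztora (1996)].

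(P) For site percolation with $q>p_c$ in a rectangular box whose sides tend to infinity with bounded ratios, the densities of the largest and second largest clusters converge in probability to $\theta(q)$ and $0$.

Fix $K$ and $\delta_K\in(0,1)$, and put $p_k=h^k(p)$ and $q_k=f(p_k)$. Working backwards from $k=K-1$, choose $\gamma_k>0$ so that the numbers $q_k^\pm=q_k\pm\gamma_k$ lie in $(0,1)\setminus\{p_c\}$ and
$$2\gamma_k+\theta(q_k^+)-\theta(q_k^-)<\delta_{k+1}/4,$$
and set $\delta_k=\min\{\delta_{k+1},\gamma_k/(2\beta)\}$.

Let $U_k(i)$ be independent uniform variables on $[0,1]$. We construct the growth stage by putting $i\in\eta^N_{k+1/2}$ when $U_k(i)\le f(d_k(i))$, where $d_k(i)$ now denotes the fraction of $\mathcal N_N(i)$ lying in $\eta_k^N$. Call $i$ *$q$-open* in year $k$ if $U_k(i)\le q$.

Partition $\mathbb T_N$ into a grid of boxes by cutting each coordinate circle into $\lfloor MN/r_N\rfloor$ arcs, as equal as possible. Here $M\ge2$ is fixed and so large that the boxes inside any cube of radius $r_N$ cover all but a fraction $\delta_0/2$ of it.

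Write the infected set of each year as a union of two independent Bernoulli sets $\mathcal I_k'$ and $\mathcal I_k''$, where $\mathcal I'_k$ has intensity $\alpha_N'=\min\{\alpha_N,r_N/N^d\}$. Then $\alpha_N'N^d\to\infty$, and $|\mathcal I_k'|\le2r_N$ with probability tending to one.

Call a box $B$ *good* if the density of $\eta_0^N$ in $B$ is within $\delta_0$ of $p$ and the following hold for each $k<K$.

(a) The density of $q_k^+$-open sites in $B$ is at most $q_k^++\delta_{k+1}/4$.

(b) The $q_k^-$-open sites whose $q_k^+$-open cluster has at most $\ell$ sites and misses $\mathcal I_k''$ have density at least $q_k^--\theta(q_k^+)-\delta_{k+1}/4$ in $B$.

(c) If $q_k^->p_c$, the largest $q_k^-$-open cluster of $B$ has density at least $(1-\delta_{k+1}/4)\theta(q_k^-)$. Moreover, for every box $B'$ sharing a face with $B$, it is connected by $q_k^-$-open sites of $B\cup B'$ to the largest such cluster of $B'$.

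For a large fixed $\ell$, each box is good with probability tending to one. For (a) and (b) this follows from the law of large numbers and $\alpha_N\to0$. For (c), apply (P) to $B$, $B'$ and $B\cup B'$.

Measure distances between boxes in the $\ell^\infty$ metric of the grid. Among the boxes that have only good boxes within distance $2MK$, let $\Gamma$ be the largest face-connected component.

**LEMMA 6.1.** *The fraction of $\mathbb T_N$ covered by $\Gamma$ tends to one in probability.*

PROOF. Along a subsequence on which the number of boxes is bounded, all boxes are good with probability tending to one. Suppose instead that the number tends to infinity. The property of having only good boxes within distance $2MK$ has bounded range of dependence and probability tending to one. By Liggett, Schonmann and Stacey (1997), it eventually dominates independent site percolation with any given parameter $q<1$. Apply (P) to the grid of boxes, and use $\theta(q)\to1$ as $q\to1$. $\square$

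PROOF OF THEOREM 5. Let $\Gamma_k$ be the set of boxes within distance $2M(K-k)$ of $\Gamma$. It is face-connected and consists of good boxes. We show by induction that, with probability tending to one, the density of $\eta_k^N$ in every box of $\Gamma_k$ is within $\delta_k$ of $p_k$. This holds for $k=0$.

Assume it for some $k<K$, and let $i$ be within $\ell$ sites of a box of $\Gamma_{k+1}$. The boxes inside the cube of radius $r_N$ around $i$ belong to $\Gamma_k$. Hence $|d_k(i)-p_k|\le2\delta_k$, and
$$q_k^-\le f(d_k(i))\le q_k^+.\tag{6.1}$$

Let $B\in\Gamma_{k+1}$. By (6.1), each site counted in (b) is occupied, and its occupied cluster is contained in its $q_k^+$-open cluster. So it survives unless that cluster meets $\mathcal I_k'$, which affects at most $2\ell r_N=o(|B|)$ sites. The density of $\eta^N_{k+1}$ in $B$ is therefore at least $g(q_k)-\delta_{k+1}/2-o(1)$.

For the upper bound, suppose first that $q_k^->p_c$. The clusters in (c), taken over all boxes of $\Gamma_{k+1}$, have at least $cN^d$ sites in total by Lemma 6.1. By (c) and (6.1) they lie in a single occupied cluster. Their union is determined by $\eta_0^N$, the variables $U$ and the sets $\mathcal I''$, so it is independent of $\mathcal I'_k$. Since $\alpha_N'N^d\to\infty$, it is killed with probability tending to one. With (a), this bounds the density in every $B\in\Gamma_{k+1}$ by
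$$q_k^++\delta_{k+1}/4-(1-\delta_{k+1}/4)\theta(q_k^-)\le g(q_k)+3\delta_{k+1}/4.$$
If $q_k^-<p_c$, the same bound follows from (a) alone. Since $g(q_k)=p_{k+1}$, the induction is complete.

By Lemma 6.1, $\mathbb P(|\rho_K^N-p_K|>2\delta_K)\to0$. As $K$ and $\delta_K$ were arbitrary and the limit is deterministic, the theorem follows. $\square$
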